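\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Hom}{Hom}
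\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\Res}{Res}

\title[Toric periods and the theta lift to $G_2$]{Toric periods on anisotropic $\mathrm{PU}_3$ and non-vanishing of the global theta lift to $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an infinite-dimensional automorphic representation of an anisotropic projective unitary group in three variables, with base change $\pi_K$. Suppose that $\pi_K$ is not self-dual and that $L(1,\pi_K)\neq0$. We prove that $\pi$ has a nonzero period over some maximal torus if and only if there is no local obstruction. This gives a non-vanishing criterion for the global exceptional theta lift of $\pi$ to $G_2$. The proof uses a period of a degenerate Eisenstein series on $E_6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G'$ be an anisotropic adjoint group over a number field $F$, with ring of adeles $\A$. For an automorphic representation $\pi$ of $G'(\A)$ and a maximal torus $T\subset G'$, the \emph{toric period} is the linear form
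\[
\cP_T(\varphi)=\int_{T(F)\backslash T(\A)}\varphi(t)\,dt,\qquad \varphi\in\pi .
\]
When does there exist a torus $T$ with $\cP_T\neq0$? For forms of $\PGL_2$ this happens exactly when the theta lift of $\pi$ to the metaplectic group is nonzero, and Waldspurger \cite{Wal} showed that the global obstruction is the vanishing of $L(1/2,\pi)$. In higher rank a maximal torus is not a spherical subgroup. The spaces of local invariant forms are then usually infinite-dimensional, and one does not expect a formula for an individual period in terms of $L$-values.

From now on let $K/F$ be a quadratic field extension, $V$ a three-dimensional anisotropic Hermitian space over $K$, and $G'=\PU(V)$. The question is again one about a theta lift. The groups $G'$ and $G_2$ form a dual pair in the quasi-split adjoint group of type $E_6$, and the minimal representation attaches to $\pi$ a space $\theta(\pi)$ of automorphic forms on split $G_2$. The generic Fourier coefficients of $\theta(\pi)$ along the Heisenberg parabolic are indexed by \'etale cubic algebras $E$. They are given by the periods of $\pi$ over the tori attached to $E$.

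The local correspondence at $p$-adic places was determined by Baki\'c and Savin \cite{BS}. Globally, lifts of generic representations can be detected by their Whittaker coefficients, as for the split group $\PGL_3$ (see \cite{GS03}), but an anisotropic group has no such coefficients. The closest earlier work concerns the Howe--Piatetski-Shapiro representations. These are theta lifts from $\U_1$, so a see-saw relates their toric periods to central Hecke $L$-values \cite{BFG}. Their local lifts were computed by Alonso, He, Ray and Roset \cite{AHRR}. Their global lifts were shown to be nonzero, under some hypotheses, by Baki\'c, Horawa, Li-Huerta and Sweeting \cite[Theorem~B]{BHLS}. This method does not apply to representations with generic parameter.

Write $\pi_K$ for the base change of $\pi$ to $\GL_3(\A_K)$. Our main result is a local--global principle.

\begin{theorem}\label{thm:main}
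Let $\pi$ be an infinite-dimensional irreducible automorphic representation of $G'(\A)$ such that $\pi_K\not\simeq\pi_K^\vee$ and $L(1,\pi_K)\neq0$. The following are equivalent.
\begin{enumerate}
\item For every place $v$ not split in $K$, the representation $\pi_v$ has a nonzero linear form invariant under some maximal torus of $G'(F_v)$.
\item The period $\cP_T$ is nonzero on $\pi$ for some maximal torus $T\subset G'$.
\item The lift $\theta(\pi)$ has a nonzero generic Fourier coefficient.
\end{enumerate}
When they hold, the Fourier coefficient of $\theta(\pi)$ indexed by $E$ is nonzero for infinitely many cubic fields $E$.
\end{theorem}

The condition on $L(1,\pi_K)$ is automatic if $\pi$ has \emph{generic parameter}, that is, if $\pi_K$ is an isobaric sum of unitary cuspidal representations. For the Howe--Piatetski-Shapiro representations attached to a Hecke character $\chi$ it becomes the condition $L(1/2,\chi)\neq0$ of \cite{BHLS}. For definite groups we obtain the following criterion, in which $\Theta(\pi_v)$ is the local big theta lift.

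\begin{corollary}\label{cor:main}
Suppose that $V$ is totally definite, that $\pi$ has generic parameter, and that $\pi_K\not\simeq\pi_K^\vee$. Then
\[
\theta(\pi)\neq0\quad\Longleftrightarrow\quad \Theta(\pi_v)\neq0\ \text{ for every finite place $v$ not split in $K$}.
\]
In particular, $\theta(\pi)\neq0$ if each such $\pi_v$ is generic, or has a nonzero vector fixed by the stabilizer of a lattice with an orthogonal basis.
\end{corollary}

We study all toric periods at once, through a second moment. The group $E_6$ contains a subgroup $H$ isogenous to $\SU(2,1)\times G'\times G'$. We integrate the Heisenberg Eisenstein series $\cE(f,w)$, which converges for $\mathrm{Re}(w)>11$, over $H$ against two vectors of $\pi$. The proof has three steps.
\begin{itemize}
\item The integral unfolds to a sum of products of two toric periods. The reason is the geometry of the action of $\SL_3^3$ on the minimal nilpotent orbit of $E_6$, which is familiar from the work of Gaiotto--Neitzke--Tachikawa \cite{GNT} and Moore--Tachikawa \cite{MT}.
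\item As in Zagier's method \cite{Zag}, the cusp of $\SU(2,1)$ contributes a pole at $w=8$. Its residue is a doubling integral \cite{GPSR}, and is proportional to $L(1,\pi_K)$.
\item The Eisenstein series can itself have a pole at $w=8$, which might cancel this contribution. For split $E_6$ that pole was described by Halawi and Segal \cite{HS23}. We remove it by choosing $f_v$ in a proper submodule at suitable split places. The contribution of the cusp survives provided that $\pi_v$ is not self-dual there.
\end{itemize}
The last step is the reason for the hypothesis $\pi_K\not\simeq\pi_K^\vee$. We prove no global non-vanishing result for self-dual representations.

The paper is arranged as follows. Section~\ref{sec:toric} relates toric periods to the theta lift and treats the local toric integrals. Section~\ref{sec:E6} describes the subgroup $H$ and its orbits. In Section~\ref{sec:period} we compute the period of the Eisenstein series and deduce the main theorem from three statements. Two of them concern the non-vanishing of local forms and are proved in Section~\ref{sec:nonvanishing}. The third concerns the pole of the Eisenstein series and is proved in Section~\ref{sec:vanishing}.

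\section{Toric periods and the theta correspondence for $(\PU_3,G_2)$}\label{sec:toric}

We fix notation in Section~\ref{ss:def} and recall the Fourier coefficients of the theta lift in Section~\ref{ss:fc}. In Section~\ref{ss:loc} we express condition (1) of Theorem~\ref{thm:main} through integrals of matrix coefficients.

\subsection{Definitions}\label{ss:def}
Let $\omega$ be the quadratic character attached to $K/F$, and let $\g'$ be the Lie algebra of $G'$. For an $F$-group $B$ we put $[B]=B(F)\backslash B(\A)$. Representations are smooth, and linear forms at archimedean places are continuous. Throughout, $\pi$ is an infinite-dimensional irreducible automorphic representation of $G'(\A)$. By strong approximation, $\pi_v$ is infinite-dimensional whenever $G'(F_v)$ is not compact.

Let $J$ be the Jordan algebra of self-adjoint endomorphisms of $V$. If $A\in J$ has separable characteristic polynomial, its centralizer $T_A$ in $G'$ is a maximal torus, said to be \emph{of type} $E=F[A]$. Every maximal torus arises in this way.

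By Rogawski \cite[Chapters 13, 14]{Rog90}, \cite{Rog92}, either $\pi$ has generic parameter or
\[
\pi_K=\chi|\ |^{1/2}\boxplus\chi^{-2}\boxplus\chi|\ |^{-1/2}
\]
for a unitary Hecke character $\chi$ of $K$. In both cases $\pi_K$ has trivial central character, and its local $L$-factors are finite at $s=1$.

\begin{lemma}\label{lem:bc}
Suppose that $\pi_K\not\simeq\pi_K^\vee$. Then $L(s,\pi_K)$ is holomorphic at $s=1$, and it is nonzero there if $\pi$ has generic parameter. Moreover, $\pi_v\not\simeq\pi_v^\vee$ for infinitely many split places $v$.
\end{lemma}

\begin{proof}
A pole at $s=1$ requires $\pi_K=1\boxplus\tau$. Then $\tau$ has trivial central character, so $\pi_K$ is self-dual. The non-vanishing is \cite{JS76}. At almost all inert places the local component of $\pi_K$ is unramified and conjugate self-dual, hence self-dual. The last assertion therefore follows from strong multiplicity one for isobaric representations \cite{JS81}.
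\end{proof}

\subsection{Fourier coefficients of the theta lift}\label{ss:fc}
Let $G$ be the quasi-split adjoint group of type $E_6$ attached to $K/F$. It contains $G_2\times G'$. The space $\theta(\pi)$ is spanned by the functions $g\mapsto\int_{[G']}\vartheta(gx)\overline{\varphi(x)}\,dx$ on $G_2(\A)$, where $\varphi\in\pi$ and $\vartheta$ lies in the automorphic minimal representation of $G$.

Let $N$ be the unipotent radical of the Heisenberg parabolic of $G$. The characters of $[N]$ are indexed by $F\oplus J\oplus J\oplus F$. We use the following facts from \cite[\S14]{GS22} and \cite[\S2]{BHLS}. The constant term of $\vartheta$ along the center of $N$ is the sum of its constant term along $N$ and of its Fourier coefficients at the elements of rank one. Each of these coefficients is nonzero for some $\vartheta$. The elements of rank one with first coordinate $1$ are the $X_A=(1,A,A^\#,\det A)$, where $\#$ denotes the adjugate. If $A$ has separable characteristic polynomial, the coefficient $\vartheta_A$ at $X_A$ is left $T_A(\A)$-invariant.

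The next statement is standard; compare \cite[\S6]{BHLS}.

\begin{proposition}\label{prop:fc}
The Fourier coefficient of $\theta(\pi)$ indexed by an \'etale cubic algebra $E$ is nonzero if and only if $\cP_T\neq0$ on $\pi$ for some torus $T$ of type $E$.
\end{proposition}

\begin{proof}
Write $E=F[x]/(q)$ with $q$ monic. By the facts above, the Fourier coefficient attached to $q$, evaluated at the identity, is
\begin{equation}\label{eq:fc}
\sum_{A}\int_{T_A(\A)\backslash G'(\A)}\vartheta_A(x)\,\overline{\cP_{T_A}(\pi(x)\varphi)}\,dx .
\end{equation}
Here $A$ runs over the $G'(F)$-classes in $J$ with characteristic polynomial $q$. This gives one implication.

Conversely, suppose that $\cP_{T_A}(\varphi)\neq0$, and choose $\vartheta$ with $\vartheta_A(1)\ne0$. Convolving $\vartheta$ with a Schwartz function on $N(\A)$ multiplies each $\vartheta_{A'}(x)$ by $\beta(x^{-1}X_{A'})$, where $\beta$ is an arbitrary Schwartz function. Take $\beta\geq0$ supported in a small adelic neighborhood of $X_A$, with $\beta(X_A)>0$. The orbit $G'(\A)A\simeq T_A(\A)\backslash G'(\A)$ is open among the adelic points with characteristic polynomial $q$. It contains only one rational class, because two-dimensional tori are rational and so satisfy the Hasse principle \cite{Vos}. Hence only a small neighborhood of $x=1$ in the term of $A$ contributes to \eqref{eq:fc}, and the sum is nonzero.
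\end{proof}

\subsection{Local toric integrals}\label{ss:loc}
For $g\in\U(V)(F_v)$, let $a_1,a_2,a_3$ be the eigenvalues of its component in the Cartan decomposition. Order them so that $|a_1|\geq|a_2|\geq|a_3|$, where $|\ |$ extends the absolute value of $F_v$. By \cite{HM} and the asymptotics of matrix coefficients \cite[Chapters IV, XI]{BW}, there is $\epsilon>0$ such that
\begin{equation}\label{eq:decay}
\langle\pi_v(g)u,u'\rangle\ll_{u,u'}|a_1/a_3|^{-\epsilon}.
\end{equation}
In particular, matrix coefficients are integrable over every maximal torus of $G'(F_v)$.

\begin{definition}
A maximal torus $T_v\subset G'(F_v)$ is \emph{good} for $\pi_v$ if $\int_{T_v}\langle\pi_v(t)u,u'\rangle\,dt\neq0$ for some $u,u'\in\pi_v$.
\end{definition}

If $v$ is not split, a maximal torus is either compact or conjugate to the diagonal torus $K_v^\times$. We write $K_v^1$ for the group of elements of norm one.

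\begin{lemma}\label{lem:good}
The torus $T_v$ is good for $\pi_v$ in each of the following cases.
\begin{enumerate}
\item $T_v$ is compact and fixes a nonzero vector.
\item $v$ is split and $T_v$ is the diagonal torus of $\PGL_3(F_v)$.
\item $v$ is not split, $T_v\simeq K_v^\times$, and $K_v^1$ fixes a nonzero vector.
\end{enumerate}
Consequently, condition \textup{(1)} of Theorem~\ref{thm:main} holds if and only if every $\pi_v$ has a good torus.
\end{lemma}

\begin{proof}
Case (1) is clear. In case (2), let $U\simeq F_v^2$ be the unipotent radical of a standard maximal parabolic, and put $\mathcal O=(F_v^\times)^2\subset\widehat U$. In case (3), let $U\simeq F_v$ be the center of the maximal unipotent subgroup, and put $\mathcal O=F_v^\times\subset\widehat U$. The torus acts on $\mathcal O$ by translations, through a homomorphism $\rho:T_v\to\mathcal O$ with open image. The kernel of $\rho$ is trivial in case (2) and is $K_v^1$ in case (3).

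The spectral measure of $\pi_v|_U$ is concentrated on $\mathcal O$. Indeed, there are no $U$-fixed vectors \cite{HM}, and in case (2) the class of the measure is invariant under $\GL_2(F_v)$. A function $\beta\in C_c^\infty(\mathcal O)$ acts on smooth vectors, by convolution with its Fourier transform. So there is a smooth vector $u\neq0$, fixed by $\ker\rho$, whose spectral support is a compact subset of $\mathcal O$. Then $m(t)=\langle\pi_v(t)u,u\rangle$ is a nonzero compactly supported function on $T_v/\ker\rho$. Choose a unitary character $\chi$ of $\mathcal O$ with $\int m(t)\chi(\rho(t))\,dt\neq0$. Multiplying $u$ spectrally by $\chi^{\pm1}$ gives a smooth vector whose matrix coefficient on $T_v$ is $m\cdot(\chi\circ\rho)$. Thus $T_v$ is good.

For the last assertion, note that a $T_v$-invariant form yields, by averaging, a nonzero vector fixed by the maximal compact subgroup of $T_v$.
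\end{proof}

\begin{remark}\label{rem:good}
Let $v$ be finite and not split. The stabilizer of a lattice with an orthogonal basis contains a compact maximal torus, so (1) applies if it fixes a nonzero vector. If $\pi_v$ is generic, then (3) applies. Indeed, $K_v^\times$ acts freely on the generic characters, so some Whittaker function restricts on $K_v^\times$ to the characteristic function of a small neighborhood of $1$. Its average over $K_v^1$ is nonzero.
\end{remark}

\section{A subgroup of type $A_2^3$ in $E_6$}\label{sec:E6}

This section is algebraic. We describe the minimal orbit in Section~\ref{ss:heis} and the subgroup $H$ in Section~\ref{ss:H}. In Section~\ref{ss:orbits} we compute generic stabilizers and construct a slice.

\subsection{The Heisenberg parabolic}\label{ss:heis}
Number the simple roots $\alpha_1,\dots,\alpha_6$ of $G$ as in Bourbaki. The highest root $\ta$ is the fundamental weight $\varpi_2$. Its coroot $z:\mathbb G_m\to G$ defines a grading $\g=\bigoplus_{k=-2}^2\g_k$, with $\dim\g_{\pm2}=1$ and $\dim\g_{\pm1}=20$. Let $Q=MN$ be the parabolic with Lie algebra $\g_{\geq0}$. The center of $M$ is $Z=z(\mathbb G_m)$, and $M/Z\simeq\PU(W)$, where $W$ is the split Hermitian space of dimension $6$. Fix a nonzero $e\in\g_2$. The group $Q$ acts on $e$ by a character $\nu$, and $\nu(z(t))=t^2$.

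Let $X=Ge$ be the minimal nilpotent orbit, and put $X_k=X\cap\g_k$. By the Bruhat decomposition, the $Q$-orbits on $X$ are the sets $NX_k$. For $k=2,1,0,-1,-2$ they have dimensions $1,11,16,21,22$. The projectivizations $\PP X_{\pm1}$ are the variety of maximal isotropic subspaces of $W$. Over $\bar F$, the set $X_0$ consists of the nilpotent elements of rank one in $\mathfrak{sl}_6$, and $\PP X_0(F)$ is the set of isotropic lines in $W$.

\subsection{The subgroup $H$}\label{ss:H}
Fix a root vector $\eta\in X_{-1}(F)$ for $-\alpha_2$. Write $W=V\oplus V^-$, where $V^-$ carries the negative of the form on $V$, in such a way that the line of $\eta$ corresponds to the diagonal subspace. Let $H$ be the identity component of the normalizer of $\SU(V)\times\SU(V^-)$ in $G$. Over $\bar F$, and over $F_v$ for split $v$, there are three-dimensional spaces $V_0,V_1,V_2$ such that
\begin{equation}\label{eq:trin}
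\begin{gathered}
\g=\mathfrak{sl}(V_0)\oplus\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)\oplus(V_0\otimes V_1\otimes V_2)\oplus(V_0\otimes V_1\otimes V_2)^*,\\
H=\{(g_0,g_1,g_2):\textstyle\prod\det g_i=1\}\big/\{\text{scalars }(\lambda_0,\lambda_1,\lambda_2):\prod\lambda_i=1\},
\end{gathered}
\end{equation}
and $z(t)=(\mathrm{diag}(t,1,t^{-1}),1,1)$. Since $\g_0$ contains $V_1\otimes V_2=\Hom(V_2^*,V_1)$, the standard representation of $\mathfrak{sl}_6\subset\g_0$ is $V_1\oplus V_2^*$. The dual in this formula will matter in Section~\ref{ss:sub}.

Conjugation on the two special unitary groups gives a surjection
\[
p=(p_1,p_2):H\longrightarrow G'\times G',
\]
whose kernel $H_0$ is a form of $\SL(V_0)$. Let $\mu_1,\mu_2:\g\to\g'$ be the corresponding $H$-equivariant projections. We have $Q\cap H=M_HN_0$. Here $N_0$ is a maximal unipotent subgroup of $H_0$, and $M_H$ is the inverse image in $M$ of $(\U(V)\times\U(V^-))/\U_1$. The modulus character of $Q\cap H$ is $|\nu|^2$. As $M_H/Z$ is anisotropic, $H$ has $F$-rank one, and $H_0$ is quasi-split but not split.

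Let $R$ be the stabilizer of $\eta$ in $M_H$, and let $M_1$ be the kernel of $p_2$ on $M_H$. The stabilizer of the line of $\eta$ in $M_H$ is $Z\times R$, and $p$ identifies $R$ with the diagonal copy of $G'$. Moreover, $M_H=R\ltimes M_1$ and $M_1/Z=\U(V)$. Since $V$ is anisotropic, every maximal isotropic subspace of $W$ is the graph of an isometry. Hence $M_H(F)$ acts transitively on $\PP X_{-1}(F)$.

\subsection{Generic orbits}\label{ss:orbits}

\begin{lemma}\label{lem:stab}
There is a dense open $F$-subvariety $X^\circ\subset X$, stable under $H$ and under scalars, with the following property. For $\xi\in X^\circ$, the elements $\mu_1(\xi)$ and $\mu_2(\xi)$ are regular semisimple, and $p$ maps the stabilizer $H_\xi$ isomorphically onto the product of their centralizers. Moreover, $X^\circ\cap\g_{\geq0}=\emptyset$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the largest open subset of $X_{\bar F}$ on which the property holds. It is stable under $H$, under scalars and under the Galois group. We must show that it is not empty.

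Choose bases of the $V_j$. For $i=1,2,3$, let $\gamma_i$ be the root of $e_i\otimes e_i\otimes e_i$ in \eqref{eq:trin}. The roots $\pm\gamma_i$ define a subalgebra $\mathfrak l\simeq\mathfrak{sl}_3$. Its Cartan subalgebra consists of the triples $(a,a,a)$ with $a$ diagonal of trace zero. For generic $a$ there is a nilpotent element $\xi$ of rank one in $\mathfrak l$ with Cartan component $(a,a,a)$ and with all root components nonzero. It lies in $X$. Since $a$ is regular, $H_\xi$ lies in the diagonal torus of $H$. There it is cut out by the equations $\gamma_i=1$, that is, by $g_0g_1g_2=1$. So $\xi$ has the required property. The orbits of these elements have dimension $20$, and the characteristic polynomial of $a$ varies in a two-dimensional set. Their union is therefore a dense constructible subset of $X$.

If $\xi\in X\cap\g_{\geq0}$, its component in $\g_0$ is an element of $\mathfrak{sl}_6$ of rank at most one. Hence $\mu_1(\xi)$ has a repeated eigenvalue.
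\end{proof}

Let $N_\eta$ be the stabilizer of $\eta$ in $N$. Its Lie algebra $\n_\eta$ is a ten-dimensional subspace of $\g_1$.

\begin{lemma}\label{lem:slice}
There is an $R$-equivariant linear map $\sigma:\g'\to\g_1$ such that $\xi(A)=\exp(\sigma A)\eta$ has the following properties.
\begin{enumerate}
\item $\mu_1(\xi(A))=A$ and $z(t)\xi(A)=t^{-1}\xi(tA)$.
\item The map $(n,A)\mapsto n\exp(\sigma A)$ is an isomorphism $N_0\times\g'\to N/N_\eta$, compatible with invariant measures.
\item $\xi(A)\in X^\circ$ for all $A$ in a dense open subset of $\g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $R$-equivariant map $\lambda:\g_1\to\g'$ given by $\lambda(x)=\mu_1([x,\eta])$. The space $[\g_1,\eta]$ contains the nilradical of the Siegel parabolic attached to the diagonal of $V\oplus V^-$. This nilradical consists of the matrices $\left(\begin{smallmatrix}A&-A\\A&-A\end{smallmatrix}\right)$ with $A\in\mathfrak u(V)$, so $\lambda$ is surjective. Let $\sigma$ be an equivariant section of $\lambda$. Then (1) holds.

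The kernel of $\lambda$ has dimension $12$. It contains $\n_\eta$ and the two-dimensional space $\n_0\cap\g_1$. The latter is the sum of the two simple root spaces of $H_0$, which the Galois group interchanges. So a nonzero rational element $x$ of it is a regular nilpotent element of $\mathrm{Lie}(H_0)$, with neutral element $2\ta^\vee$. Thus $\mathrm{ad}\,x$ is injective on $\g_{-1}$, and $x\notin\n_\eta$. It follows that $\n=\n_0\oplus\sigma(\g')\oplus\n_\eta$. Since $\n_0$ contains $[\n,\n]=\g_2$, we obtain (2).

The subspace $\g_{\geq-1}$ is the orthogonal complement of $e$ for the Killing form. The variety $\PP(H_0e)$ is projective of positive dimension, so it meets every hyperplane. Hence $X=H_0(X\cap\g_{\geq-1})$. The hypersurface $X\cap\g_{\geq-1}$ has pure dimension $21$, so $NX_{-1}$ is dense in it. Also $M_H\eta$ has dimension $10$, so it is dense in $X_{-1}$. By (2), $NM_H\eta\subset H\xi(\g')$. Therefore $H\xi(\g')$ is dense in $X$, which gives (3).
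\end{proof}

\section{A period of the Heisenberg Eisenstein series}\label{sec:period}

We record the constant term of the Eisenstein series in Section~\ref{ss:ct} and compute its period over $H$ in Section~\ref{ss:res}. Section~\ref{ss:proof} contains the proof of the main theorem, granting the results of the last two sections.

\subsection{The constant term}\label{ss:ct}
Let $I_v(w)$ be the space of smooth functions on $X(F_v)$ such that $f(t\xi)=|t|^{-w}f(\xi)$. Through $g\mapsto f(g^{-1}e)$, it is the unnormalized induction of $|\nu|^w$ from $Q(F_v)$ to $G(F_v)$. By a \emph{section} $f=(f_w)$ we mean a factorizable standard section of $\bigotimes_v'I_v(w)$ which is finite under a maximal compact subgroup. The series
\[
\cE(g,f,w)=\sum_{\xi\in\PP X(F)}f_w(g^{-1}\xi)
\]
converges for $\mathrm{Re}(w)>11$ and has a meromorphic continuation \cite{MW}. Its constant term along $N$ is $\cE_N=\sum_{k=-2}^2\cE_k$, where
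\[
\cE_k(g)=\sum_{x\in\PP X_k(F)}\int_{N(\A)/N_x(\A)}f_w(g^{-1}nx)\,dn .
\]
Let $x$ be a root vector for the highest root $\lambda$ in $\g_k$. The inner integral is then a standard intertwining integral, and it transforms under the maximal torus by the absolute value of
\begin{equation}\label{eq:char}
w\lambda+\sum_{\alpha\in\n,\ (\alpha,\lambda)<0}\alpha .
\end{equation}
Thus $\cE_k$ is a degenerate Eisenstein series on $M$, and $\cE_k(z(t)g)=|t|^{j}\cE_k(g)$, with the following data.
\begin{equation}\label{eq:table}
\begin{array}{r|l|l|l}
k&j&\text{series on }\U(W)&\text{heights of the inverted roots}\\ \hline
2&2w&\text{constant}&\text{none}\\
1&w+1&\text{Siegel parabolic, }\delta^{(w-1)/6}&1\\
0&6&\text{stabilizer of an isotropic line, }\delta^{(w-3)/5}&1,2,3,3,4,5\\
-1&12-w&\text{Siegel parabolic, }\delta^{(w-4)/6}&1,2,3,3,4,4,4,5,5,6,11\\
-2&22-2w&\text{constant}&\text{all roots of }\n
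\end{array}
\end{equation}
The third column describes the function $m\mapsto|\nu(m)|^{-j/2}\cE_k(mg)$ on $M/Z$, pulled back to $\U(W)$. It gives the unnormalized inducing character as a power of the modulus character $\delta$. The inverted roots are the roots of $\n$ supported on $\alpha_2,\alpha_3,\alpha_4,\alpha_5$ when $k=0$. When $k=-1$ they are $\alpha_2$, $\ta$, and the nine roots $\alpha_2+\beta$ with $\beta$ a positive root of $M$ involving $\alpha_4$.

We have $\langle w\ta-\rho,\alpha^\vee\rangle=w-\mathrm{ht}(\alpha)$ for the roots $\alpha$ of $\g_1$, while the value at $\alpha=\ta$ is $2w-11$. So for $k\geq-1$ the adelic intertwining integrals converge absolutely when $\mathrm{Re}(w)>7$. Put, locally or globally,
\[
f_w^*(g)=\int_{N/N_\eta}f_w(g^{-1}n\eta)\,dn .
\]
Among the roots inverted for $k=-1$, the Galois group interchanges one pair in each of the heights $3,4,5$ and fixes the others. For unramified data the Gindikin--Karpelevich formula therefore gives
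\begin{equation}\label{eq:GK}
f^*_{v,w}(1)=\frac{\zeta_v(2w-11)\,\zeta_v(w-4)L_v(w-5,\omega)\zeta_v(w-6)}{\zeta_v(2w-10)\,\zeta_v(w)L_v(w-2,\omega)\zeta_v(w-3)} .
\end{equation}

\subsection{The period and its residue}\label{ss:res}
Let $\mathbf K=\prod_v\mathbf K_v$ be a good maximal compact subgroup of $H_0(\A)$, so that $H(\A)=N_0(\A)M_H(\A)\mathbf K$. For $u,u'\in\pi_v$ define
\begin{equation}\label{eq:Jvw}
\cJ_v(w)=\int_{\mathbf K_v}\int_{(Z\backslash M_1)(F_v)}|\nu(m)|^{w/2-6}f_{v,w}^*(mk)\,\langle\pi_v(p_1m)u,u'\rangle\,dm\,dk .
\end{equation}
By \eqref{eq:table}, the inner integral is a doubling integral for $\U(V)$, with inducing character $|\det|_K^{s+3/2}$ and $s=(w-7)/2$. In Cartan coordinates the section is $O(\|a\|^{-(\mathrm{Re}(w)-4)/2})$, where $\|a\|=\prod_i\max(|a_i|,|a_i|^{-1})$. The density of the Haar measure is $O(|a_1/a_3|^2)$, and $|a_1/a_3|\leq\|a\|$. By \eqref{eq:decay}, the integral $\cJ_v(w)$ converges absolutely on an open half-plane containing $w=8$. By Lemma~\ref{lem:slice}(2), its value at $w=8$ is
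\begin{equation}\label{eq:Jv}
\cJ_v(f_v,u,u')=\int_{ZR(F_v)\backslash H(F_v)}\int_{\g'(F_v)}f_v(h^{-1}\xi(A))\,\langle\pi_v(p_1h)u,\pi_v(p_2h)u'\rangle\,dA\,dh .
\end{equation}
This is an $H(F_v)$-invariant linear form on $I_v(8)\otimes(\pi_v\circ p_1)\otimes(\bar\pi_v\circ p_2)$.

Call a section $f$ \emph{regular} if $f_v$ is supported in $X^\circ(F_v)$ for some finite place $v$. For factorizable vectors $\varphi=\otimes u_v$ and $\varphi'=\otimes u'_v$ of $\pi$, put
\[
\Phi(h)=\varphi(p_1h)\overline{\varphi'(p_2h)},\qquad \cJ(w)=\int_{[H]}\cE(h,f,w)\Phi(h)\,dh .
\]

\begin{theorem}\label{thm:res}
Let $f$ be regular, and suppose that $L(s,\pi_K)$ is holomorphic at $s=1$. Then $\cJ(w)$ converges absolutely for $\mathrm{Re}(w)>11$, even with $|f_w|$ in place of $f_w$, and it has a meromorphic continuation. If $\cE(\cdot,f,w)$ is holomorphic at $w=8$, then
\[
\Res_{w=8}\cJ(w)=C\,\frac{L^S(1,\pi_K)}{\zeta^S(6)L^S(6,\omega)\zeta^S(8)}\prod_{v\in S}\cJ_v(f_v,u_v,u'_v).
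\]
Here $S$ is any large finite set of places outside which all data are unramified, and $C>0$ depends only on the measures.
\end{theorem}

\begin{proof}
By the last assertion of Lemma~\ref{lem:stab}, the terms $\cE_2,\cE_1,\cE_0$ vanish on $H(\A)$. For $h=nmk$ put $|\nu(h)|=|\nu(m)|$. Since $H$ has rank one, for large $\tau$ the set
\[
\mathcal C=(Q\cap H)(F)\backslash\{h\in H(\A):|\nu(h)|>\tau\}
\]
embeds in $[H]$ with relatively compact complement. The measure on $\mathcal C$ is $|\nu(m)|^{-2}dn\,dm\,dk$. The function $\cE-\cE_N$ decreases rapidly on $\mathcal C$, locally uniformly in $w$ away from the poles of $\cE$ \cite[I.2.10--I.2.12]{MW}. The terms $\cE_{-1}$ and $\cE_{-2}$ are $O(|\nu|^{6-\mathrm{Re}(w)/2})$ and $O(|\nu|^{11-\mathrm{Re}(w)})$ there. As $|f_w|$ is dominated by a nonnegative regular section, the assertion on convergence follows.

The term $\cE_{-2}$ is left invariant under $\SU(V)(\A)$. The integral over $[\SU(V)]$ of any translate of $\varphi$ is zero, because $\pi$ is infinite-dimensional. So $\cE_{-2}$ does not contribute to the integral over $\mathcal C$. Integrating $\cE_{-1}$ first over $[Z]$, we find
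\begin{equation}\label{eq:zagier}
\cJ(w)=\int_{[H]\smallsetminus\mathcal C}\cE\,\Phi+\int_{\mathcal C}(\cE-\cE_N)\,\Phi+C\,\frac{\tau^{4-w/2}}{w-8}\,c(w),
\end{equation}
where
\[
c(w)=\int_{\mathbf K}\int_{Z(\A)M_H(F)\backslash M_H(\A)}|\nu(m)|^{w/2-6}\cE_{-1}(mk)\Phi(m)\,dm\,dk .
\]
This last domain is compact, so \eqref{eq:zagier} gives the continuation. The first two terms of \eqref{eq:zagier} are holomorphic wherever $\cE$ is.

By Section~\ref{ss:H}, $\cE_{-1}(g)$ is the sum of $f_w^*(\gamma g)$ over $\gamma\in ZR(F)\backslash M_H(F)$, and $f_w^*$ is left $R(\A)$-invariant. Unfold the sum and integrate over $[R]$. This replaces $\Phi(m)$ by $\langle\pi(p_1m)\varphi,\varphi'\rangle$ for $m\in M_1(\A)$. Hence $c(w)=\prod_v\cJ_v(w)$ for large $\mathrm{Re}(w)$. The unramified doubling integral is
\[
\frac{L_v(s+1/2,\pi_K)}{\zeta_v(2s+1)L_v(2s+2,\omega)\zeta_v(2s+3)}
\]
by \cite{GPSR} and \cite[Theorem~3.1]{Li}. Together with \eqref{eq:GK}, this gives
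\[
c(w)=\frac{\zeta^S(2w-11)\,L^S(w/2-3,\pi_K)}{\zeta^S(2w-10)\,\zeta^S(w)L^S(w-2,\omega)\zeta^S(w-3)}\prod_{v\in S}\cJ_v(w).
\]
The right-hand side is holomorphic at $w=8$, and the formula for the residue follows.
\end{proof}

\begin{proposition}\label{prop:unfold}
Let $f$ be regular, and suppose that $\cJ(w)$ is not identically zero. Then there are $\xi\in X^\circ(F)$ and $h\in H(\A)$ such that $f_w(h^{-1}\xi)\neq0$ and $\cP_T\neq0$ on $\pi$, where $T$ is the centralizer of $\mu_1(\xi)$.
\end{proposition}

\begin{proof}
Take $\mathrm{Re}(w)>11$. Only $\PP X^\circ(F)$ contributes to $\cE(h,f,w)$, and we may unfold along its $H(F)$-orbits. The stabilizer of the line of $\xi$ contains $H_\xi(F)$ with finite index, since $\mu_1(\xi)$ is not nilpotent. Let $T_i$ be the centralizer of $\mu_i(\xi)$. By Lemma~\ref{lem:stab}, the orbit of $\xi$ contributes a constant multiple of
\[
\int_{H_\xi(\A)\backslash H(\A)}f_w(h^{-1}\xi)\,\cP_{T_1}(\pi(p_1h)\varphi)\,\overline{\cP_{T_2}(\pi(p_2h)\varphi')}\,dh .
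\]
One of these integrals must be nonzero.
\end{proof}

\subsection{The local--global principle}\label{ss:proof}
In Section~\ref{ss:sub} we define a submodule $\Sigma_v\subset I_v(8)$ for each finite split place $v$. The next proof uses Theorems~\ref{thm:local}, \ref{thm:sigma} and~\ref{thm:pole}, whose proofs do not depend on this subsection.

\begin{theorem}\label{thm:global}
Suppose that $\pi_K\not\simeq\pi_K^\vee$, that $L(1,\pi_K)\neq0$, and that every $\pi_v$ has a good torus. Let $S_0$ be a nonempty finite set of finite places, and let $T_v$ be good for $\pi_v$ for each $v\in S_0$. Then there is a maximal torus $T\subset G'$ such that $\cP_T\neq0$ on $\pi$ and $T(F_v)$ is conjugate to $T_v$ for all $v\in S_0$.
\end{theorem}

\begin{proof}
Let $S\supset S_0$ contain the archimedean places and all places of ramification. For $v\in S$, choose $f_v,u_v,u'_v$ as in Theorem~\ref{thm:local}, using the given torus if $v\in S_0$. Then $\cJ_v(f_v,u_v,u'_v)\neq0$. By absolute convergence, $\cJ_v$ is continuous in $f_v$ for uniform convergence on compact sets. So at the archimedean places we may replace $f_v$ by a vector that is finite under the maximal compact subgroup. Take unramified data outside $S$. The resulting section $f$ is regular.

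Let $r\geq0$ be the order of the pole of $\cE(\cdot,f,w)$ at $w=8$. By Lemma~\ref{lem:bc}, there are $r$ split places outside $S$ at which $\pi_v$ is not self-dual. At each of them, use Theorem~\ref{thm:sigma} to replace the unramified data by data with $f_v\in\Sigma_v$ and $\cJ_v\neq0$. By Theorem~\ref{thm:pole}, applied $r$ times, the new Eisenstein series is holomorphic at $w=8$. By Theorem~\ref{thm:res}, the new period $\cJ(w)$ has a nonzero residue there. Proposition~\ref{prop:unfold} now gives a torus $T$ with $\cP_T\neq0$. The support of $f_v$ forces $T(F_v)$ to be conjugate to $T_v$ for $v\in S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (1), and (2) is equivalent to (3) by Proposition~\ref{prop:fc}. Assume (1), so that every $\pi_v$ has a good torus by Lemma~\ref{lem:good}. Given finitely many cubic fields $E_i$, choose a finite place $v$ which splits completely in $K$ and in all the $E_i$, and at which $\pi_v$ is unramified. The torus attached to the unramified cubic extension of $F_v$ can be conjugated into $\PGL_3(\mathcal O_v)$, so it is good. Theorem~\ref{thm:global} gives a nonzero period over a torus of type $E$, where $E\otimes F_v$ is a field. Thus $E$ is a field, different from each $E_i$. This proves (2) and, by Proposition~\ref{prop:fc}, the last assertion.
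\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\theta(\pi)\neq0$, then every $\pi_v$ is a quotient of the local minimal representation, so $\Theta(\pi_v)\neq0$. For the converse we verify condition (1) of Theorem~\ref{thm:main}; this suffices by Lemma~\ref{lem:bc}. At an archimedean place, $\pi_v$ is a representation of a compact adjoint group and so has a zero weight.

Let $v$ be finite and not split, with $\Theta(\pi_v)\neq0$. By \cite[\S4]{BS}, $\Theta(\pi_v)$ has finite length. Its irreducible quotients are either tempered or Langlands quotients attached to a maximal parabolic, so they are nontrivial. A nontrivial irreducible representation of $G_2(F_v)$ has a nonzero twisted Jacquet module for some generic character of the Heisenberg unipotent radical \cite[Proposition~3.4]{HMS}. The corresponding twisted Jacquet module of the minimal representation is a finite sum of modules $C_c^\infty(T_v\backslash G'(F_v))$, with each $T_v$ a maximal torus \cite[\S6.3]{AHRR}. Hence $\pi_v^\vee=\bar\pi_v$ has a nonzero $T_v$-invariant form for some $T_v$, and so does $\pi_v$.

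The last assertion follows from Remark~\ref{rem:good} and Theorem~\ref{thm:main}.
\end{proof}

\section{Non-vanishing of the local forms}\label{sec:nonvanishing}

We fix a place $v$ and identify groups and varieties with their $F_v$-points. In Section~\ref{ss:supp} we show that $\cJ_v\neq0$ as soon as $\pi_v$ has a good torus. In Section~\ref{ss:sub} we show that $\cJ_v$ remains nonzero on $\Sigma_v$ when $\pi_v$ is unramified and not self-dual.

\subsection{Sections with small support}\label{ss:supp}

\begin{theorem}\label{thm:local}
Let $T_v$ be good for $\pi_v$, with Lie algebra $\mathfrak t$. Then there are $f_v\in I_v(8)$ and $u,u'\in\pi_v$ with $\cJ_v(f_v,u,u')\neq0$, such that $f_v$ is supported on elements $\xi\in X^\circ$ for which $\mu_1(\xi)$ is conjugate into $\mathfrak t$.
\end{theorem}

\begin{proof}
Choose $u,u'$ with $\int_{T_v}\langle\pi_v(t)u,u'\rangle\,dt=1$. The set $\mathfrak t^\circ$ of those $a\in\mathfrak t$ with $\xi(a)\in X^\circ$ is open, and it is nonempty by Lemma~\ref{lem:slice}(3) and $R$-equivariance. For $a\in\mathfrak t^\circ$, the group $H_{\xi(a)}$ contains $T_v\subset R$. So $p$ identifies it with $T_v\times T_v$.

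The map $\mathfrak t^\circ\times H\to X$ given by $(a,h)\mapsto h^{-1}\xi(a)$ is a submersion. Indeed, the orbits have dimension $20$, and the characteristic polynomial of $\mu_1$ is constant on them and is \'etale on $\mathfrak t^\circ$. Let $\Omega$ be the image, which is open, and put
\[
\kappa(h^{-1}\xi(a))=\int_{T_v}\langle\pi_v(t\,p_1h)u,\pi_v(p_2h)u'\rangle\,dt .
\]
If $h^{-1}\xi(a)=h'^{-1}\xi(a')$, then $h'\in rH_{\xi(a)}h$ for some $r\in R$ normalizing $T_v$. So $\kappa$ is a well-defined continuous function on $\Omega$, and $\kappa(\xi(a))=1$.

Choose a nonzero $\Psi\geq0$ in $C_c^\infty(\Omega)$, supported where $\mathrm{Re}\,\kappa>0$. Put
\[
f_v(\xi)=\int_{F_v^\times}\Psi(t\xi)|t|^8d^\times t .
\]
By Lemma~\ref{lem:slice}(1), the integral over $t$ combines with the integral over $ZR\backslash H$ in \eqref{eq:Jv} into an integral over $R\backslash H$. Apply the Weyl integration formula on $\g'$, and then integrate over $T_v\backslash H_{\xi(a)}$. Up to a positive constant, we obtain
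\[
\cJ_v(f_v,u,u')=\int_{\mathfrak t^\circ}|D(a)|\int_{H_{\xi(a)}\backslash H}(\Psi\kappa)(h^{-1}\xi(a))\,dh\,da,
\]
where $D$ is the Weyl discriminant. This has positive real part.
\end{proof}

\subsection{A submodule at the split places}\label{ss:sub}
Let $v$ be finite and split, so that $G$ is split over $F_v$. Let $P$ be the standard maximal parabolic obtained by removing $\alpha_1$. Its Levi factor has type $D_5$, and its modulus character is $|\varpi_1|^{12}$. Let $Y_v$ be the normalized induction of the trivial character of $P$, that is, the space of smooth half-densities on $P\backslash G$.

The spinor variety $(P\cap Q)\backslash P$ has modulus character $|8\varpi_2-6\varpi_1|$. Integration over it is therefore a nonzero linear form on $I_v(8)$ which transforms under $P$ by $|\varpi_1|^6$. It defines a nonzero $G$-map $I_v(8)\to Y_v$. By Halawi and Segal, $Y_v$ is irreducible and $I_v(8)$ has a unique irreducible quotient (\cite{HS20}; see also \cite[Proposition~8.2]{HS23}). In their notation these are $I_{P_1}(0)$ and $I_{P_2}(5/2)$. They work with the simply connected group, and the statements for $G$ follow by restriction. We obtain an exact sequence
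\begin{equation}\label{eq:ses}
0\longrightarrow\Sigma_v\longrightarrow I_v(8)\longrightarrow Y_v\longrightarrow0,
\end{equation}
which defines $\Sigma_v$. Since $Y_v$ is spherical, the spherical vector generates $I_v(8)$.

\begin{lemma}\label{lem:mackey}
For $i=1,2$, let $\pi_i$ be an irreducible unramified representation of $\PGL(V_i)$. Suppose that $\Hom_H(Y_v\otimes\pi_1\otimes\pi_2,\mathbb C)\neq0$. Then either $\pi_2\simeq\pi_1^\vee$ under a linear isomorphism $V_1\simeq V_2$, or one of the $\pi_i$ has a positive real Satake eigenvalue.
\end{lemma}

\begin{proof}
The variety $P\backslash G$ is the projectivized orbit of highest weight vectors in a $27$-dimensional representation. In terms of \eqref{eq:trin}, and after possibly interchanging $V_1$ and $V_2$, this representation is the space of triples
\[
V_0\xrightarrow{\ A\ }V_1\xrightarrow{\ B\ }V_2\xrightarrow{\ C\ }V_0,
\]
with cubic form $\det A+\det B+\det C-\mathrm{tr}(CBA)$. The orbit consists of the nonzero triples at which the gradient vanishes:
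\begin{equation}\label{eq:cone}
A^\#=CB,\qquad B^\#=AC,\qquad C^\#=BA .
\end{equation}
These equations imply $\det A=\det B=\det C$. The group $H$ acts in the natural way, up to a scalar on each of $A$, $B$ and $C$.

We claim that two solutions $(A,B,C)$ and $(A',B,C')$ with $\im A=\im A'$ and $\ker C=\ker C'$ are conjugate under $H_0=\SL(V_0)$. Since $AC=A'C'$, the map $Cx\mapsto C'x$ extends to some $g\in\GL(V_0)$ with $C'=gC$ and $A'=Ag^{-1}$. If $A^\#\neq0$ or $C^\#\neq0$, then \eqref{eq:cone} forces $\det g=1$. Otherwise $A$ and $C$ have rank at most one. Choose $x\in\ker A$ outside $\im C$, and a plane containing $\im C$ but not $x$. The maps fixing this plane pointwise and scaling $x$ preserve $A$ and $C$, so we can use them to adjust $\det g$. This proves the claim.

It follows that $H$ has finitely many orbits on $P\backslash G$. It also follows that the stabilizer of a point maps onto the subgroup $\Gamma\subset\PGL(V_1)\times\PGL(V_2)$ preserving $F_vB$, $\im A$ and $\ker C$. Filter $Y_v$ by the orbits and apply Frobenius reciprocity. For some orbit, we get a nonzero linear form on $\pi_1\otimes\pi_2$ on which $\Gamma$ acts by a character with positive values. There are three cases.

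\emph{Case 1: $B$ is invertible.} Then $\Gamma$ is the diagonal $\PGL_3$ defined by $B$, and $\pi_2\simeq\pi_1^\vee$.

\emph{Case 2: there is a line $\ell\subset\ker B$ such that $\ell\subset\im A$ or $A=0$.} Then $\Gamma$ contains $(g,1)$ for all $g$ with $(g-1)V_1\subset\ell$. These elements form the product of the unipotent radical of a maximal parabolic and the torus $\{\mathrm{diag}(t,1,1)\}$. This torus therefore acts by a positive character on a quotient of the Jacquet module of $\pi_1$. Hence $\pi_1$ has a positive Satake eigenvalue.

\emph{Case 3: $B$ is singular, $A\neq0$, and $\ker B\cap\im A=0$.} Here $C$ is singular and $C^\#=BA$ has the same rank as $A$. So $A$ has rank one and $C$ has rank two. Then $CB=A^\#=0$, and $\im B$ lies in the line $\ker C$. Choose a plane containing this line. The group $\Gamma$ contains $(1,g)$ for all $g$ fixing the plane pointwise. As in Case 2, $\pi_2$ has a positive Satake eigenvalue.
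\end{proof}

\begin{theorem}\label{thm:sigma}
If $\pi_v$ is unramified and not self-dual, then $\cJ_v(f_v,u,u')\neq0$ for some $f_v\in\Sigma_v$ and $u,u'\in\pi_v$.
\end{theorem}

\begin{proof}
The form $\cJ_v$ is nonzero, by Lemma~\ref{lem:good}(2) and Theorem~\ref{thm:local}. Suppose that it vanishes on $\Sigma_v$. Then Lemma~\ref{lem:mackey} applies to $\pi_1=\pi_v\circ p_1$ and $\pi_2=\pi_v^\vee\circ p_2$. By Section~\ref{ss:H}, the identification of $\U(V)$ with $\U(V^-)$ comes from a linear isomorphism $V_1\simeq V_2^*$. So under a linear isomorphism $V_1\simeq V_2$ we have $\pi_2\simeq\pi_1$. The first alternative of the lemma thus makes $\pi_v$ self-dual.

In the second alternative, $\pi_v$ has a Satake eigenvalue $r>0$. The three eigenvalues have product $1$ and, since $\pi_v$ is unitary, they are permuted by $t\mapsto\bar t^{-1}$. If $r=1$, they are $1,t,t^{-1}$ for some $t$. If $r\neq1$, they are $r,r^{-1},1$. Again $\pi_v$ is self-dual, a contradiction.
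\end{proof}

\section{Vanishing of the residue of the Eisenstein series}\label{sec:vanishing}

It remains to show that a local component in $\Sigma_v$ lowers the order of the pole at $w=8$. We compute part of the Jacquet module of $\Sigma_v$ in Section~\ref{ss:jac}, and compare it with the polar part of the constant term in Section~\ref{ss:pole}. The place $v$ is still finite and split.

\subsection{The Jacquet module of $\Sigma_v$}\label{ss:jac}

\begin{lemma}\label{lem:jac}
The unnormalized Jacquet module $(\Sigma_v)_N$ has no irreducible spherical subquotient on which $z(t)$ acts by $|t|^4$ or by $|t|^6$.
\end{lemma}

\begin{proof}
For a representation $\Pi$ of finite length, let $n_j(\Pi)$ be the dimension of the space of $M(\mathcal O_v)$-fixed vectors in the generalized $|t|^j$-eigenspace of $\Pi_N$. This is additive in exact sequences.

By the geometric lemma, the Jacquet modules of $I_v(8)$ and of $Y_v$ have filtrations indexed by $Q$-orbits. Each graded piece is induced from an unramified character of a parabolic subgroup of $M$, so it has a one-dimensional space of fixed vectors. For $I_v(8)$ the central exponents are $16,9,6,4,6$, by \eqref{eq:table}.

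For $Y_v$ the orbits correspond to the weights $\lambda$ of the $27$-dimensional representation with $\langle\lambda,\ta^\vee\rangle=1,0,-1$. The inducing character is given by \eqref{eq:char} with $w=6$. The number of roots $\alpha$ of $\g_1$ with $(\alpha,\lambda)<0$ is $0$, $4$ and $10$ respectively, and $\ta$ occurs in the sum only in the last case. So the central exponents are
\[
6,\qquad 0+4=4,\qquad -6+10+2=6 .
\]
Both representations therefore have $n_4=1$ and $n_6=2$. By \eqref{eq:ses}, $n_4(\Sigma_v)=n_6(\Sigma_v)=0$.
\end{proof}

\subsection{Lowering the order of the pole}\label{ss:pole}
We need two known facts about Eisenstein series on $\U(W)$. First, the series induced from a power $\delta^{x}$ of the modulus character of a maximal parabolic has at most a simple pole at $x=1$, with constant residue. Second, the Siegel series induced from $|\det|_K^{s+3/2}$ has at most a simple pole at $s=1/2$. Its residues span a direct sum of theta lifts of the trivial representation from two-dimensional Hermitian spaces (\cite{Tan}, \cite{Ich}, \cite[\S6]{GQT}). In particular, at the split place $v$ they form a sum of copies of one irreducible spherical representation of $\GL_6(F_v)$.

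\begin{lemma}\label{lem:polar}
Let $f$ be a section, let $g\in G(\A)$, and let $r\geq1$. Consider the coefficient of $(w-8)^{-r}$ in $\cE_N(mg,f,w)$, as a function of $m\in M(F_v)$. Every irreducible subquotient of the $M(F_v)$-module that it generates is spherical, and $z(t)$ acts on it by $|t|^4$ or by $|t|^6$.
\end{lemma}

\begin{proof}
We go through \eqref{eq:table}. Recall that the intertwining integrals with $k\geq-1$ converge near $w=8$, and note that $\U(W)(F_v)$ maps onto $(M/Z)(F_v)$. The term $\cE_2$ is holomorphic. So is $\cE_1$, whose series converges because $7/6>1$. By the first fact above, $\cE_0$ contributes a multiple of $|\nu|^3$. By the second, $\cE_{-1}$ contributes $|\nu|^2$ times a vector in a sum of irreducible spherical representations of $(M/Z)(F_v)$. Finally, $\cE_{-2}(mg)=|\nu(m)|^{11-w}\cE_{-2}(g)$ contributes $|\nu|^3$ times a polynomial in $\log|\nu|$.
\end{proof}

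\begin{theorem}\label{thm:pole}
Let $f$ be a section whose component at $v$ is the spherical section $f_v^\circ$. Suppose that $\cE(\cdot,f,w)$ has a pole of order at most $r$ at $w=8$, where $r\geq1$. Replace $f_v^\circ$ by a standard section whose value at $w=8$ lies in $\Sigma_v$. Then the resulting Eisenstein series has a pole of order at most $r-1$ at $w=8$.
\end{theorem}

\begin{proof}
We keep the components away from $v$ fixed. Let $\mathbf K'\subset G(F_v)$ be a compact open subgroup. Since $f^\circ_{v,8}$ generates $I_v(8)$, there are elements $\tau_i$ of the Hecke algebra such that the $\tau_if^\circ_{v,w}$ form a basis of $I_v(w)^{\mathbf K'}$ for $w=8$, and hence for all $w$ near $8$. Every $\mathbf K'$-fixed local section that is holomorphic near $8$ is a combination of these with holomorphic coefficients. Its Eisenstein series therefore has a pole of order at most $r$. The coefficient $\mathcal R(f')$ of $(w-8)^{-r}$ depends only on the value $f'\in I_v(8)$ of the local section, and the map $f'\mapsto\mathcal R(f')$ is $G(F_v)$-equivariant.

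Fix $g\in G(\A)$ with trivial component at $v$. Sending $f'$ to the function $m\mapsto\mathcal R(f')_N(mg)$ defines an $M(F_v)$-equivariant map on $I_v(8)_N$. By Lemmas~\ref{lem:jac} and~\ref{lem:polar}, it vanishes on $(\Sigma_v)_N$. Since $\Sigma_v$ is stable under $G(F_v)$, we get $\mathcal R(f')_N=0$ for all $f'\in\Sigma_v$.

In particular, the constant term of $\mathcal R(f')$ along the Borel subgroup vanishes. But $\mathcal R(f')$ is a Laurent coefficient of an Eisenstein series induced from a character, so its cuspidal components along all other standard parabolic subgroups are zero as well. By \cite[Proposition~I.3.4]{MW}, $\mathcal R(f')=0$.
\end{proof}

\end{document}
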